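\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\inn}{\operatorname{in}}

\title{Optimal Outdegree in Logarithmic Time:\\
Dynamic Edge Orientation of Minor-Free Graphs and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fully dynamic graph of arboricity $\alpha$ can be kept oriented with outdegree $\alpha+1$ using $O(\log n)$ edge flips per update, whereas outdegree $\alpha$ may force $\Omega(n)$ flips. The difficulty is to find the flips quickly in the \emph{worst case}. Marques Domingues, Nguyen and Solomon showed that a uniform random walk maintains outdegree $4$ on outerplanar graphs in $O(\log n)$ time per update. They also showed that this walk fails at outdegree $3$, and fails at every constant outdegree on series-parallel graphs.

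We maintain outdegree $\alpha+1$ in $O(\log n)$ time per update on \emph{every proper minor-closed family}. The bound holds against an adaptive adversary, in expectation and with high probability. It gives outdegree $3$ for outerplanar and series-parallel graphs, $4$ for planar graphs, $k+1$ for treewidth $k$, and $\lfloor(t+3)/2\rfloor$ for $K_{2,t}$-minor-free graphs. All of these outdegrees are optimal.

With no excluded minor, we maintain outdegree $\alpha+1$ on \emph{all} graphs of constant arboricity $\alpha$, in $O(\log n\log\log n)$ time and $O(\log n)$ flips per update, with the same probabilistic guarantees.
\end{abstract}

\section{Introduction}

In the \emph{fully dynamic edge orientation problem} of Brodal and Fagerberg~\cite{BF99}, a simple graph on $n$ vertices starts empty and changes by one edge at a time. After each update we must hold an orientation whose \emph{outdegree}, the largest number of edges leaving a vertex, is small. The costs of an update are its running time and its \emph{recourse}, the number of edges that it flips.

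A graph has \emph{density at most $d$} if every vertex set $U$ spans at most $d|U|$ edges. In particular, arboricity $\alpha$ implies density at most $\alpha$. Throughout, $d\ge1$ is a fixed real number that bounds the density at all times, and
\[
  \Delta:=\lfloor d\rfloor+1 .
\]
This is the right target for the outdegree. It is attainable with $O(\log n)$ recourse, while outdegree $\Delta-1$ is in general either infeasible or requires $\Omega(n)$ recourse; see~\cite{BF99} and Section~\ref{sec:limits}.

\paragraph{1.1~ Worst-case update time.}
For constant $\alpha$, outdegree $O(\log n)$ can be maintained in $O(\log n)$ worst-case time~\cite{KKPS14,BB20}, and outdegree $O(1)$ in $O(\log^2n)$ worst-case time (see~\cite{BBD26}). Outdegree $(1+\eps)\alpha+2$ costs $O(\eps^{-6}\log^3n)$~\cite{CR22,CCH24}. Christiansen, Holm, Rotenberg and Thomassen~\cite{CHRT22} reach outdegree $\alpha+1$, but their update time is polynomial in $n$, even on planar graphs.

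\paragraph{1.2~ Random walks and their limits.}
Marques Domingues, Nguyen and Solomon~\cite{DNS26} repair an overloaded vertex by following uniformly random outgoing edges to a vertex with spare capacity, and then flipping the resulting path. Against an adaptive adversary, this takes $O(\log n)$ time at outdegree $4$ on outerplanar graphs, and at outdegree $O(t)$ on $K_{2,t}$-minor-free graphs. They prove that the walk can need polynomial time at outdegree $3$ on outerplanar graphs, and at any constant outdegree on series-parallel graphs. They leave the following two questions open.

\begin{question}\label{q:three}
Is outdegree $3$ achievable on outerplanar graphs with the same $O(\log n)$ guarantees?
\end{question}

\begin{question}\label{q:minor}
Can a nonuniform walk, driven by efficiently maintained information, give constant outdegree with these guarantees on series-parallel graphs, on planar graphs, or on every proper minor-closed family?
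\end{question}

\paragraph{1.3~ Our contributions.}
We answer both questions affirmatively, and the constant in Question~\ref{q:minor} can be taken to be $\Delta$. In all our results the adversary sees the entire state of the algorithm and all its past random choices.

\begin{theorem}[Minor-free graphs]\label{thm:minor}
Fix a graph $H$. Outdegree $\Delta$ can be maintained under updates that keep the graph $H$-minor-free and of density at most $d$, with the following guarantees against an adaptive adversary. Conditioned on any history, the next update has expected time and recourse $O(\log n)$. In an execution of polynomial length, with high probability every update has time and recourse $O(\log n)$.
\end{theorem}

The table compares the outdegrees obtained in $O(\log n)$ time. Every entry in the last column is optimal (Section~\ref{sec:limits}). The second row uses the bound $d=(t+1)/2$ of~\cite{CRS11}.

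\begin{center}
\begin{tabular}{lcc}
Family & \cite{DNS26} & Theorem~\ref{thm:minor}\\ \hline
outerplanar & $4$ & $3$\\
$K_{2,t}$-minor-free, $t\ge2$ & $14(t-1)$ & $\lfloor(t+3)/2\rfloor$\\
series-parallel & walk fails & $3$\\
planar & walk fails & $4$\\
treewidth $k\ge2$ & walk fails & $k+1$
\end{tabular}
\end{center}

The proof has two layers. Layer I replaces the uniform walk by a randomized search that moves between small clusters of vertices. Like the walk, it reads only outgoing lists and stores nothing between updates. The walk of~\cite{DNS26} is slow because a single vertex can capture it again and again. Our search moves through any given vertex with only a small total probability, and we show that an excluded minor leaves few vertices that can undo its progress. This gives the bound in expectation.

Layer II runs the same search in the background to maintain a fractional orientation, which may be missing a few edges. A nonuniform walk guided by this fractional orientation gives the high-probability bound, at no cost in outdegree.

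\paragraph{Beyond excluded minors.}
The guided walk works in any sparse graph. We supply it with a deterministic fractional orientation and obtain the following.

\begin{theorem}[All sparse graphs]\label{thm:general}
Outdegree $\Delta$ can be maintained under arbitrary updates that keep the density at most $d$. Conditioned on any history, for every $0<\delta<1$, with probability at least $1-\delta$ the next update has recourse $O(\log(n/\delta))$ and time $O(\log n\log\log n+\log(1/\delta))$. If the maximum degree is bounded by a constant, the factor $\log\log n$ can be dropped.
\end{theorem}

\paragraph{1.4~ Further related work.}
For outdegree $O(\alpha)$, recent work brings the \emph{amortized} update time far below $\log n$~\cite{HW26,Dhu26,DENS26}. The online worst-case bounds in~\cite{DENS26} have outdegree at least logarithmic in $n$.

Several of our ingredients have precedents. Short augmenting paths are obtained by ball growing in~\cite{BF99}. Edges are split into many units in~\cite{SW20,CR22,CCH24}. Finding an augmenting path by a random walk along a fractional solution is in the spirit of~\cite{GKK13}, and a queue of unfinished insertions is used to deamortize cuckoo hashing in~\cite{ANS09}. Section~\ref{sec:general} builds on the push--relabel method~\cite{GT88}.

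\paragraph{Organization.}
Sections~\ref{sec:one} and~\ref{sec:two} contain the two layers of Theorem~\ref{thm:minor}. Section~\ref{sec:general} proves Theorem~\ref{thm:general}. Section~\ref{sec:limits} shows that the outdegrees are optimal, and Section~\ref{sec:end} lists what remains open.

We use a word RAM with $\Theta(\log n)$-bit words that samples a uniform integer from a given range in constant time. Memory is initialized before the first update. Hidden constants may depend on $d$ and $H$. Logarithms are binary, and $(z)_+:=\max\{z,0\}$.

\section{The Minor-Free Upper Bound: Layer I---Expected Time}\label{sec:one}

\subsection{The Repair Rule}\label{sec:repair}

A deletion cannot raise an outdegree. We orient an inserted edge arbitrarily. If its tail $s$ now has outdegree $\Delta+1$, we find a simple directed path from $s$ to a vertex of outdegree below $\Delta$ and flip it. Only the two ends of the path change their outdegree, so the bound $\Delta$ is restored. The whole problem is to find the path.

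Layer II needs a slightly more general setting. Let $G$ be an $n$-vertex $H$-minor-free graph. Let $D$ be a digraph on $V(G)$ of outdegree at most $a$, each of whose arcs joins two adjacent vertices of $G$. Every vertex is labeled \emph{high} or \emph{low}. Write $N^+[X]$ for $X$ together with its out-neighbors. Assume that, for some $0<\gamma\le1$,
\begin{equation}\label{eq:expand}
  |N^+[X]|\ge(1+\gamma)|X|\qquad\text{for every set $X$ of high vertices.}
\end{equation}

\begin{theorem}[Cluster search]\label{thm:search}
For fixed $H,a,\gamma$, there is a randomized procedure that, given a vertex $s$, runs in $O(\log n)$ time and with probability at least $1/2$ returns a simple directed path from $s$ to a low vertex. It reads only labels and outgoing lists.
\end{theorem}

The procedure stops as soon as it sees a low vertex. It records the arc along which it first reached each vertex, and these arcs give the path. In the description below, all vertices seen so far are therefore high.

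\subsection{Growing Clusters}

Put $K:=\lceil40/\gamma\rceil$ and $\eps:=1/K$. Let $k$ be a large constant, to be fixed at the end of the proof, and put
\[
  m:=k^2,\qquad \rho:=\lceil\log_{1+\eps}k^6\rceil .
\]
We assume that $k\ge2(a+1)$ and $\rho\le\eps k$.

A \emph{cluster} is a set of between $m$ and $2m$ vertices that is spanned by an out-tree of $D$ of depth at most $\rho$. A \emph{brood} of a cluster $P$ is a family of $k$ clusters such that each of their roots is an out-neighbor of a vertex of $P$, every vertex lies in at most two of them, and their union has at least $km$ vertices.

\begin{lemma}[Growth]\label{lem:grow}
Let $B$ be a set of marked vertices and let $P\subseteq B$ be a cluster. In constant time, a deterministic procedure either sees a low vertex or returns one of the following:
\begin{enumerate}[(a)]
\item a brood of $P$ that is disjoint from $B$;
\item a \emph{dead end}: a set $X$ of high vertices with $X\cap B=P$ and $|N^+[X]\setminus(X\cup B)|\le2\eps|X|$.
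\end{enumerate}
\end{lemma}

\begin{proof}
We build the $k$ clusters one at a time. Each is the union of a \emph{stem} of at most $\rho$ vertices and a \emph{body} of exactly $m$ vertices. The stems will be pairwise disjoint, and so will the bodies. This gives the last two properties of a brood.

Let $Y$ be the union of the stems built so far, so $|Y|\le k\rho\le\eps m$. Run a breadth-first search from $P$, with
\[
  X_0:=P,\qquad X_{i+1}:=X_i\cup\bigl(N^+[X_i]\setminus(B\cup Y)\bigr),
\]
until $|X_i|\ge k^6$. If $|X_{i+1}|<(1+\eps)|X_i|$ at some point, then $X_i$ is a dead end, and we return it.

Otherwise the search ends within $\rho$ rounds. Delete $P$ and all earlier bodies from the search forest. This removes at most $(k+2)m$ vertices and leaves at most $a(k+2)m$ subtrees. Since $k^6\ge(a+1)(k+2)m^2$, some subtree has at least $m$ vertices. Its first $m$ vertices in breadth-first order form the new body. The new stem consists of the interior vertices of the forest path from $P$ to the root of that subtree.
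\end{proof}

\subsection{The Search}

Let $P_0$ consist of the first $m$ vertices reached by a breadth-first search from $s$. By~\eqref{eq:expand}, it is a cluster. Set $B:=P_0$ and apply Lemma~\ref{lem:grow} to $P_0$. A dead end would contradict~\eqref{eq:expand}, so we obtain a brood, which we push onto an empty stack. Whenever a brood is pushed, its vertices are added to $B$ and its clusters are declared \emph{live}. The search then repeats the following \emph{step}.

\begin{enumerate}
\item While Lemma~\ref{lem:grow} returns a dead end $X$ for some live cluster of the top brood, declare that cluster \emph{dead} and add $X$ to $B$.
\item If the top brood has fewer than $\eps k$ live clusters, or if $K$ of its clusters have been chosen, pop it and return to line~1.
\item Pick a uniformly random live cluster $O$ of the top brood, and declare it \emph{chosen} instead of live. Push the brood of $O$ given by Lemma~\ref{lem:grow}.
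\end{enumerate}

Every pop is paid for by a push, so $T$ steps take $O(T)$ time. The next lemma shows that the stack never empties, and in fact grows linearly.

\begin{lemma}[Stack height]\label{lem:stack}
At any time when $N\ge1$ broods have been pushed, the stack holds at least $\eps N$ broods.
\end{lemma}

\begin{proof}
Let $X^*$ be the union of the dead ends added to $B$. A vertex that entered $B$ in a brood lies in at most two clusters, and a vertex that entered $B$ in a dead end lies in no cluster. Hence every vertex lies in at most two dead ends, and
\[
  (1+\gamma)|X^*|\le|N^+[X^*]|\le|B|+4\eps|X^*| .
\]
Since $40\eps\le\gamma\le1$, this gives $|B\setminus X^*|\ge18\eps|B|\ge18\eps kmN$.

Every vertex of $B\setminus X^*$ lies in a cluster that is not dead. Each of the following three groups of clusters covers at most $2\eps kmN$ vertices:
\begin{itemize}
\item $P_0$ and the chosen clusters, which number $N$ in total;
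\item the live clusters of the broods that were popped with fewer than $\eps k$ live clusters;
\item the clusters of the at most $N/K$ broods that were popped after $K$ choices.
\end{itemize}
The broods on the stack therefore cover at least $12\eps kmN$ vertices, and each covers at most $2km$.
\end{proof}

In line~3 of step $i$, call the live clusters of the top brood the \emph{candidates}. Let $P_i$ be the cluster from which that brood was grown, and let $O_i$ be the chosen candidate. The first $i-1$ choices determine $P_i$ and the candidates. Let $p_i(z)$ be the probability that $z\in O_i$, conditioned on these choices; it is zero if the search has already stopped.

\begin{observation}\label{obs:spread}
In every execution, every vertex $z$ satisfies $\sum_ip_i(z)\le\xi$, where $\xi:=2K^2/k$.
\end{observation}

Indeed, $z$ lies in at most two clusters, both from the same brood. That brood is used for at most $K$ choices, and each candidate is chosen with probability at most $K/k$.

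\subsection{Measuring Progress}

We use two facts about $G$, neither of which the algorithm needs to compute. Let $t:=\max\{4,|V(H)|\}$, so $G$ has no $K_t$ minor.

\begin{enumerate}[(M1)]
\item There is a constant $c_t$ such that every simple minor of $G$ on $N$ vertices has at most $c_tN$ edges~\cite{Mad67}.
\item For every $r\ge1$ there is a linear order of $V(G)$ with the following property~\cite{HOQRS17}. Let $R(v)$ be the set of vertices $u$ for which some $v$--$u$ path of length at most $r$ has $u$ as its smallest vertex. Then $|R(v)|\le W:=\binom{r+t-2}{t-2}(t-3)(2r+1)$ for all $v$.
\end{enumerate}

Take $r:=4\rho+1$. Then $r$ and $W$ are polylogarithmic in $k$, whereas $\xi=2K^2/k$. We consider the first $T\ge1$ steps, and sums over $i$ range over those steps in which a choice is made. Nothing before the first choice is random, so we may assume that this choice is always made.

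The \emph{leader} of a cluster is its smallest vertex. It belongs to $R(z)$ for every vertex $z$ of the cluster. Let $x_i$ and $y_i$ be the leaders of $P_i$ and $O_i$. For each candidate $O$ of step $i$, fix by a deterministic rule a \emph{link}: a path of $G$ of length at most $r$ from $x_i$ to the leader of $O$, running first inside $P_i$ and then inside $O$.

Call $O$ \emph{risky} if its leader is smaller than $x_i$. In that case the leader lies in $R(x_i)$. Hence step $i$ has at most $2W$ risky candidates, and
\begin{equation}\label{eq:risky}
  \Pr(O_i\text{ is risky}\mid\text{first $i-1$ choices})\le W\xi .
\end{equation}
If $O_i$ is not risky, then $x_i\in R(y_i)$.

The \emph{recorded links} of step $i$ are those of $O_i$ and of the risky candidates. Define
\[
  w(z):=\frac1n+\E[\text{number of recorded links containing $z$, over all steps}],
  \qquad \ell(z):=\Bigl\lceil\log\frac1{w(z)}\Bigr\rceil .
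\]
We call $\ell(z)$ the \emph{level} of $z$. A large level means that the search is unlikely to meet $z$. We have
\[
  S:=\sum_zw(z)\le1+(2W+1)(r+1)T,\qquad -\log S\le\ell(z)\le\log n+1 .
\]
For an integer $j$, let $Z_j:=\{z:\ell(z)\le j\}$. These sets are not random.

Let $\gap(z,y)$ be the number of integers $j$ with $\ell(z)\le j\le\ell(y)$. Then $\gap(z,y)\le2^{\ell(y)-\ell(z)}\le2w(z)/w(y)$. Consequently, the quantity $\Gamma(y):=\sum_{z:\,y\in R(z)}\gap(z,y)$ satisfies
\begin{equation}\label{eq:gamma}
  \sum_yw(y)\Gamma(y)\le2\sum_z|R(z)|\,w(z)\le2WS .
\end{equation}
The expected number of steps with $x_i=y$ is at most $w(y)$, and the same holds for $y_i=y$. So the expected number of steps is at most $S$, and
\begin{equation}\label{eq:gamma2}
  \E\sum_i\Gamma(x_i)\le2WS,\qquad \E\sum_i\Gamma(y_i)\le2WS .
\end{equation}

We measure progress by a counter that rises by one from a cluster to its child, but is capped by the level of the leader:
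\[
  \lambda(P_0):=\ell(x_1),\qquad \lambda(O_i):=\min\{\lambda(P_i)+1,\ \ell(y_i)\}.
\]
Here $x_1$ is the leader of $P_1=P_0$. Thus $\lambda(P_i)\le\ell(x_i)$ for all $i$. A \emph{setback} is a pair of integers $(i,j)$ with $\ell(y_i)\le j\le\lambda(P_i)$. Step $i$ has exactly $\lambda(P_i)+1-\lambda(O_i)$ setbacks. We will show that setbacks are rare, so that $\lambda$ grows along the stack.

\subsection{Counting Setbacks}

Call $z$ a \emph{$j$-contact} of step $i$ if $\lambda(P_i)\ge j$ and, for some risky candidate $O$, the vertex $z$ lies in $O$ and is the first vertex of $Z_j$ on the link of $O$. This is determined by the first $i-1$ choices. Let $C_j$ be the number of distinct vertices that are $j$-contacts of some step. The next lemma bounds $C_j$ by combining many independent executions into one minor of $G$.

\begin{lemma}[Few contacts]\label{lem:contacts}
We have $\sum_j\E[C_j]\le c\,WS$, where $c$ depends only on $t$.
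\end{lemma}

\begin{proof}
For $j<0$ we use $C_j\le|Z_j|\le2^{-j}|Z_j|$. Now let $j\ge0$. Take the union of the recorded links, delete $Z_j$, and keep only the components that contain a vertex $x_i$ with $\lambda(P_i)\ge j$. Call the resulting graph $G_j$, and let $\kappa_j$ be its number of components. Every $j$-contact is joined to $G_j$ by an edge of a recorded link.

\emph{There are few components.} Given a component of $G_j$, take the earliest cluster among $P_0,O_1,O_2,\ldots$ that has $\lambda\ge j$ and whose leader lies in the component. It is not $P_0$, because $w(x_1)\ge1$ and hence $x_1\in Z_j$. So it is some $O_i$, and distinct components give distinct indices $i$. We have $\lambda(P_i)\ge j-1$, and for a given $i$ equality holds for at most one $j$.

Suppose instead that $\lambda(P_i)\ge j$. By the choice of $O_i$, the vertex $x_i$ is not in the component. So the link of $O_i$ contains a vertex $z$ with $\ell(z)\le j\le\min\{\ell(x_i),\ell(y_i)\}$. As $z\in P_i\cup O_i$, the set $R(z)$ contains $x_i$ or $y_i$. For a given $i$, this case therefore occurs for at most $\Gamma(x_i)+\Gamma(y_i)$ values of $j$. By~\eqref{eq:gamma2},
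\[
  \sum_{j\ge0}\E[\kappa_j]\le S+4WS .
\]

\emph{A minor from independent executions.} Fix $j\ge0$, and consider $2^j$ independent executions of the search. In each of them, call a vertex outside $Z_j$ \emph{shared} if it lies on a recorded link of another execution. Let $I_j$ count the pairs consisting of a recorded link of this execution and a shared vertex on it. By independence,
\[
  \E[I_j]\le2^j\sum_{z\notin Z_j}w(z)^2 .
\]
The shared vertices are incident to at most $2I_j$ edges of this execution's recorded links. Deleting them from $G_j$ thus leaves at most $\kappa_j+2I_j$ components, and at least $C_j-2I_j$ contacts still have a neighbor in one of these components.

The remaining components of all executions are pairwise disjoint and avoid $Z_j$. Contract each of them to a vertex. Together with $Z_j$, they form a simple minor with at most $|Z_j|+\sum(\kappa_j+2I_j)$ vertices and at least $\sum(C_j-2I_j)$ edges, where the sums range over the executions. Apply (M1), take expectations and divide by $2^j$:
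\[
  \E[C_j]\le c_t\bigl(2^{-j}|Z_j|+\E[\kappa_j]\bigr)+(2c_t+2)\,\E[I_j].
\]

\emph{Summing over $j$.} The lemma now follows from
\[
  \sum_{j\in\mathbb Z}2^{-j}|Z_j|=\sum_z2^{1-\ell(z)}\le2S,
  \qquad
  \sum_{j\ge0}\E[I_j]\le\sum_z2^{\ell(z)}w(z)^2\le2S .\qedhere
\]
\end{proof}

\begin{lemma}[Few setbacks]\label{lem:setbacks}
The expected number of setbacks is at most $(c+4)\,\xi W^2S$.
\end{lemma}

\begin{proof}
If $O_i$ is not risky, then $x_i\in R(y_i)$, and step $i$ has at most $\gap(y_i,x_i)$ setbacks. The expected number of steps with $(x_i,y_i)=(x,y)$ is at most $\xi w(x)$. By~\eqref{eq:gamma}, these steps contribute at most $\xi\sum_xw(x)\Gamma(x)\le2\xi WS$.

Now let $(i,j)$ be a setback with $O_i$ risky. Let $z$ be the first vertex of $Z_j$ on the link of $O_i$; it exists because $y_i\in Z_j$.

If $z\in P_i$, then $x_i\in R(z)$ and $\ell(z)\le j\le\ell(x_i)$. Step $i$ has at most $\Gamma(x_i)$ such setbacks. By~\eqref{eq:risky} and~\eqref{eq:gamma2}, they contribute at most $2\xi W^2S$.

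If $z\in O_i$, then $z$ is a $j$-contact of step $i$. By Observation~\ref{obs:spread} and Lemma~\ref{lem:contacts}, such setbacks contribute at most
\[
  \sum_j\E\sum_z\sum_i\mathbf 1[z\text{ is a $j$-contact of step }i]\,p_i(z)
  \le\xi\sum_j\E[C_j]\le c\,\xi WS .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
Since $\xi W^3r\to0$ as $k\to\infty$, we can fix $k$, depending only on $H,a,\gamma$, so that the bound of Lemma~\ref{lem:setbacks} is at most $\eps T/4$ for all $T\ge1$.

Suppose that $T$ steps are completed without seeing a low vertex. By Lemma~\ref{lem:stack}, the stack holds at least $\eps T$ broods. The clusters from which they were grown form a chain starting at $P_0$, in which each cluster was chosen from the brood of the previous one. Along this chain $\lambda$ increases by at least $\eps T-1$ minus the number of setbacks. It cannot increase by more than $\log(nS)+1$. Hence there are at least $\eps T-\log(nS)-2$ setbacks.

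For $T=\lceil C\log n\rceil$ with a large constant $C$, this number is at least $\eps T/2$. By Markov's inequality, that has probability at most $1/2$.
\end{proof}

\subsection{Dynamic Consequence}

\begin{corollary}[Expected time]\label{cor:expected}
In an $H$-minor-free graph of density at most $d$, the repair rule can be carried out from any orientation in $O(\log n)$ expected time, using only the outgoing lists.
\end{corollary}

\begin{proof}
Let $D$ be the current orientation, and call a vertex high if its outdegree is at least $\Delta$. If $X$ is a set of high vertices, then $N^+[X]$ spans at least $\Delta|X|$ edges. So~\eqref{eq:expand} holds with $\gamma=\Delta/d-1$. Repeat the procedure of Theorem~\ref{thm:search} until it succeeds.
\end{proof}

\section{The Minor-Free Upper Bound: Layer II---High Probability}\label{sec:two}

Independent repetitions of Layer I give only $O(\log^2n)$ time with high probability. We remove the extra factor by letting unlucky searches finish in the background.

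\subsection{A Guided Walk}

\begin{definition}[Guide]
Let $0<\eta\le1$. An \emph{$\eta$-guide} assigns \emph{shares} $x_u(e),x_v(e)\ge0$ to each edge $e=uv$, so that $\sum_{e\ni v}x_v(e)\le\Delta-\eta$ for every vertex $v$. Some edges may be \emph{pending}, and both their shares are zero. Every other edge has $x_u(e)+x_v(e)=1$.
\end{definition}

Our guides have shares with a common denominator $O(\log n)$. A share, and the number of pending edges at a vertex, can be read in constant time. The next lemma does not assume an excluded minor.

\begin{lemma}[Guided walk]\label{lem:walk}
Fix $\eta$. Given an $\eta$-guide with $q$ pending edges, for every $0<\delta<1$ the repair rule can be carried out in $O(q+\log(n/\delta))$ time with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Call a vertex \emph{low} if its outdegree is below $\Delta$. Call it \emph{regular} if it is not low and has no pending edge. Run a breadth-first search from $s$ until it finds a low vertex, in which case we are done, or has reached a set $U$ of $cq+1$ vertices, where $c$ is a large integer constant. The search cannot get stuck earlier, because $\Delta>d$.

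For every vertex $v$, put
\[
  \out(v):=\sum_{v\to u}x_u(uv),\qquad \inn(v):=\sum_{u\to v}x_v(uv).
\]
A \emph{trial} starts at a uniformly random vertex of $U$. From a regular vertex $v$, it follows the edge $v\to u$ with probability $x_u(uv)/\out(v)$. It ends at the first vertex that is not regular, and it succeeds if that vertex is low. We repeat trials until one succeeds. We then prepend the search path from $s$ and erase loops, in linear time.

If $v$ is regular and has outdegree $d^+(v)$, then
\[
  \out(v)-\inn(v)=d^+(v)-\sum_{e\ni v}x_v(e)\ge\eta .
\]
As $\out(v)\le\Delta+1$, we get $\inn(v)\le\beta\out(v)$, where $\beta:=1-\eta/(\Delta+1)$.

Let $\pi_i(v)$ be the probability that a trial is at $v$ after exactly $i$ moves. We claim that $\pi_i(v)\le\beta^i\out(v)/(\eta|U|)$ for regular $v$. This holds for $i=0$, since $\out(v)\ge\eta$. If it holds for $i$, then summing over incoming edges gives $\pi_{i+1}(v)\le\beta^i\inn(v)/(\eta|U|)$ for \emph{every} $v$, which proves the claim for $i+1$. Since $\inn(v)\le\Delta$ for all $v$, there is a constant $A$ such that
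\[
  \pi_i(v)\le A\beta^i/|U|\qquad\text{for all $v$ and $i$.}
\]

Give a trial of $i$ moves the cost $i+1$. Put $\zeta:=\beta^{-1/2}$ and $A':=\sum_{i\ge0}A\beta^i\zeta^{i+1}<\infty$. A failed trial ends at one of at most $2q$ vertices. Hence, for $c\ge4A'$,
\[
  \E[\zeta^{\mathrm{cost}}\,\mathbf 1_{\mathrm{failure}}]\le\frac{2qA'}{|U|}\le\frac12,
  \qquad
  \E[\zeta^{\mathrm{cost}}\,\mathbf 1_{\mathrm{success}}]\le nA' .
\]
The trials are independent, so their total cost $\tau$ satisfies $\E[\zeta^\tau]\le\sum_{j\ge0}2^{-j}nA'=2nA'$. Markov's inequality completes the proof.
\end{proof}

\subsection{Maintaining the Guide}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Fix an integer $b$ with $\Delta-1/b>d$. Besides the output orientation, we keep $b$ \emph{copies} of each edge. A copy is either \emph{unplaced} or oriented, and every vertex is the tail of at most $b\Delta-1$ copies. An edge is pending if it has an unplaced copy. For any other edge $e$, let $x_v(e)$ be the fraction of its copies with tail $v$. This is a $(1/b)$-guide.

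An insertion creates $b$ unplaced copies, and a deletion removes all copies of the edge. After each update we make $4b$ \emph{attempts}. An attempt takes an unplaced copy $uv$ and runs Theorem~\ref{thm:search} from $u$ in the digraph of oriented copies, where a vertex is high if it is the tail of $b\Delta-1$ copies. Condition~\eqref{eq:expand} holds, because $(b\Delta-1)|X|\le bd\,|N^+[X]|$ for every set $X$ of high vertices. If the search succeeds, we flip one copy of each arc on its path, and then orient the unplaced copy as $u\to v$. If no copy is unplaced, the attempt counts as a success. The attempts take $O(\log n)$ time per update.

Let $Q_i$ be the number of unplaced copies after update $i$, and let $Y_i$ be the number of successes in that update. Then $Q_i\le(Q_{i-1}+b-Y_i)_+$. Each attempt succeeds with probability at least $1/2$, whatever happened before it. Therefore
\[
  \E[2^{Q_i}]\le1+2^b(3/4)^{4b}\,\E[2^{Q_{i-1}}]\le1+\tfrac23\,\E[2^{Q_{i-1}}].
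\]
By induction, $\E[2^{Q_i}]\le3$ against every adaptive adversary. So with probability at least $1-\delta$, at most $\log(3/\delta)$ edges are pending after update $i$.

To repair the output orientation, run the procedures of Corollary~\ref{cor:expected} and Lemma~\ref{lem:walk} side by side, alternating their instructions, and flip the first path found. The first procedure gives expected time $O(\log n)$ conditioned on any history. The second shows that any given update takes $O(\log(n/\delta))$ time, except with probability $2\delta$ over the whole execution. Taking $\delta$ to be a small inverse polynomial, a union bound covers all updates. The recourse is at most the running time.
\end{proof}

\section{Extension to All Sparse Graphs}\label{sec:general}

Theorem~\ref{thm:general} follows at once from Lemma~\ref{lem:walk}, with $q=0$, and the next result.

\begin{theorem}[Deterministic guide]\label{thm:guide}
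There is a constant $\eta>0$ such that, in graphs of density at most $d$, an $\eta$-guide with no pending edges can be maintained deterministically in $O(\log n\log\log n)$ worst-case update time. The time is $O(\log n)$ if the maximum degree is bounded by a constant.
\end{theorem}

Each edge is split into $b=\Theta(\log n)$ units, which we move in large parcels by a push--relabel rule. A vertex gains one unit of capacity whenever its height rises, so a parcel shrinks as it travels. The obstacle is that a vertex may hold a few units of very many edges, which would force a parcel to break into many pieces. We avoid this by measuring the load of a vertex through a tree that discounts small holdings.

Put $d':=(d+\Delta)/2$. Choose $\eps\le1/4$, with $1/\eps$ an integer, so that
\[
  (1+2\eps)d<d'-3\eps\qquad\text{and}\qquad \frac{d'+\eps}{1-2\eps}<\Delta .
\]
Let $b$ be the least multiple of $1/\eps$ above $C\log n$, for a large constant $C$, and put $\Lambda:=\lfloor d'b\rfloor$.

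\subsection{Discounted Loads}

The endpoints of an edge $e=uv$ hold nonnegative integer numbers of units $y_u(e)$ and $y_v(e)$, which sum to $b$ once $e$ is fully inserted. An \emph{entry} of $v$ is an edge $e$ with $y_v(e)>0$.

Each vertex has a complete binary tree of depth $g$, and each of its entries occupies a fixed leaf for as long as it exists. Lemma~\ref{lem:entries} shows that $g=O(\log b)$ suffices. If the maximum degree is bounded, then $g=O(1)$ suffices. Put
\[
  \sigma:=\Bigl\lfloor\frac{\eps b}{2(g+2)}\Bigr\rfloor .
\]
The \emph{value} of the leaf of $e$ is $(y_v(e)-\sigma)_+$, and an empty leaf has value $0$. A node whose children have values $f_1,f_2$ has value $(f_1+f_2-\sigma)_+$. Let $F(v)$ be the value of the root. An entry is \emph{solid} if every node on its leaf-to-root path has value at least $\sigma$.

\begin{lemma}[Discount tree]\label{lem:tree}\leavevmode
\begin{enumerate}[(i)]
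\item Adding $z$ units to $y_v(e)$ increases $F(v)$ by at least $0$ and at most $z$. A new entry of at most $\sigma$ units leaves $F(v)$ unchanged.
\item $F(v)\ge\sum_e\bigl(y_v(e)-(g+1)\sigma\bigr)_+$.
\item Removing $z\le\sigma$ units from a solid entry decreases $F(v)$ by exactly $z$.
\item If a set of entries contains no solid entry, then the root value computed from that set alone is less than $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (iii) follow by tracing the leaf-to-root path. Part (ii) follows by induction up the tree, as $z\mapsto(z-\sigma)_+$ is superadditive on $z\ge0$. For (iv), a node of value at least $\sigma$ has a child of value at least $\sigma$. So a root value of at least $\sigma$ yields an entry that is solid with respect to the given set, and by monotonicity it is solid with respect to all entries.
\end{proof}

Each vertex also has an integer \emph{height} $h(v)\ge0$, initially $0$. An entry $uv$ of $v$ is \emph{steep} if $h(u)\le h(v)-2$. It is \emph{fresh} if it was created since $h(v)$ last changed, or if $h(v)$ has never changed. The \emph{load} $L(v)$ is $F(v)$ plus the number of fresh entries of $v$. We maintain two invariants for every $v$:
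\begin{enumerate}[(I1)]
\item $L(v)\le\Lambda+h(v)$;
\item the root value computed from the steep entries of $v$ alone is less than $\sigma$.
\end{enumerate}

\subsection{The Update Procedure}

A deletion removes the entries of the edge, which preserves both invariants.

An insertion adds the $b$ units in $O(g+1)$ \emph{parcels} of at most $\sigma$ units. Each parcel goes to an endpoint of minimum current height and is processed completely before the next one. While some vertex $v$ has positive \emph{excess} $z:=L(v)-\Lambda-h(v)$, we do one of the following.
\begin{itemize}
\item \emph{Push.} If $v$ has a solid entry $uv$ with $h(u)<h(v)$, move $z$ of its units from $v$ to $u$.
\item \emph{Raise.} Otherwise, increase $h(v)$ by one.
\end{itemize}
By Lemma~\ref{lem:tree}(i), receiving $z$ units, where $1\le z\le\sigma$, increases a load by at most $z$. By part (iii), a push clears the excess of $v$. So at most one vertex has excess, and its amount never grows. A raise reduces the excess by at least one, and preserves (I2) by part (iv). Units are never added to a steep entry. An insertion thus makes at most $b$ raises and restores both invariants.

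Every update ends with a \emph{cleaning phase}. Say that $v$ \emph{owns} $e$ if $y_v(e)\ge b/2$, and that an edge $uv$ is \emph{near} for $v$ if $h(u)\ge h(v)-2$. Call $v$ \emph{loose} if $h(v)>0$, $L(v)\le\Lambda-\eps b-1$, and at most $\Delta/\eps$ of its near edges are owned by their other endpoint. A \emph{cleaning operation} takes a loose vertex $v$ of maximum height and does one of the following.
\begin{itemize}
\item \emph{Pull.} If some neighbor $u$ has $h(u)>h(v)$ and $y_u(uv)>0$, move $\min\{y_u(uv),\eps b\}$ units of $uv$ from $u$ to $v$.
\item \emph{Lower.} Otherwise, decrease $h(v)$ by one.
\end{itemize}
Both preserve (I1), since $v$ is loose. Both preserve (I2), since they neither create nor enlarge a steep entry. The phase performs $5c_0b$ operations, or stops earlier if no vertex is loose. The constant $c_0$ is fixed in the proof of Lemma~\ref{lem:height}.

\subsection{Bounding the Heights}

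We prove by induction that every update ends with all heights at most $\eps b$. As an update makes at most $b$ raises, we may assume that all heights up to the end of the current update are at most $2b$. Then $L(v)\le(\Delta+3)b$ at all times.

By Lemma~\ref{lem:tree}(ii), each vertex has $O(1)$ entries of at least $\eps b$ units. In particular it owns $O(1)$ edges, and a loose vertex has $O(1)$ near edges. The constants in this subsection do not depend on $b$ or $g$.

\begin{lemma}[Number of entries]\label{lem:entries}
There is $A=O(b)$ such that a vertex of height $i$ has at most $(i+1)A$ entries. Hence $O(b^2)$ leaves per vertex suffice. Moreover, fresh entries are not steep.
\end{lemma}

\begin{proof}
When an entry $uv$ of $v$ is created, $h(u)\ge h(v)$. While it exists, $u$ cannot be lowered from a height below $h(v)$. So if $h(v)\ge i$ has held ever since the entry was created, then $h(u)\ge i-1$. In particular, fresh entries are not steep.

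Let $A$ be $(\Delta+3)b$ plus the bound on the number of near edges of a loose vertex. We use induction on time. Let $h(v)=i$. The vertex $v$ has at most $(\Delta+3)b$ fresh entries, and its other entries existed at its last change of height. If that change was a raise, they number at most $iA$.

Suppose that it was a lowering. At that moment, every entry that was not near had $h(u)\le i-2$. By the first paragraph, such an entry already existed when $v$ last rose from $i-1$ to $i$, so there are at most $iA$ of them. Adding the near entries and the fresh entries gives at most $(i+1)A$.
\end{proof}

\begin{lemma}[Logarithmic height]\label{lem:height}
The current update ends with all heights $O(\log n+\log b)$. For large $C$, this is at most $\eps b$.
\end{lemma}

\begin{proof}
Let $U_i:=\{v:h(v)\ge i\}$ and, for $j\ge0$, let $S_j:=\sum_{i>j}|U_i|$. Only raises increase $S_j$, each by at most one.

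\emph{Decay when no vertex is loose.} Consider a moment of a cleaning phase, and a vertex $v$ of positive height that is not loose. We claim that
\[
  \sum_{e\text{ near for }v}\bigl(y_v(e)+\eps b\bigr)\ge(d'-3\eps)b .
\]
This is clear if $v$ has more than $\Delta/\eps$ near edges. Otherwise $L(v)>\Lambda-\eps b-1$. By (I2), Lemma~\ref{lem:tree}(i) and Lemma~\ref{lem:entries}, we also have $L(v)\le\sigma+\sum_{e\text{ near}}(y_v(e)+1)$, and the claim follows.

Suppose that no loose vertex has height above $j$, and let $i>j$. Sum the claim over $v\in U_{i+2}$. Only edges inside $U_i$ contribute, each at most $(1+2\eps)b$. Hence $|U_{i+2}|\le\theta|U_i|$, where $\theta:=(1+2\eps)d/(d'-3\eps)<1$. It follows that
\begin{equation}\label{eq:decay}
  S_{j+2p}\le\theta^pS_j\qquad\text{for all integers }p\ge0 .
\end{equation}
Call an update \emph{$j$-clean} if there is such a moment in its cleaning phase. We regard the initial state as a $j$-clean update.

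\emph{Clean updates are frequent.} Let $N_j$ be the maximum of $S_j$ over the ends of all updates so far, including the current one. Consider $T$ consecutive updates, none of them $j$-clean. They perform $5c_0bT$ cleaning operations, all at vertices of height above $j$. They make at most $bT$ raises, and hence at most $N_j+bT$ lowerings. Let $U^*$ be the set of vertices that have height above $j$ at some time in this period. Then $|U^*|\le N_j+bT$, and every pull uses an edge inside $U^*$.

To count the pulls, give each fully inserted edge $e$ inside $U^*$ a potential. It is $1/\eps$ if the endpoints of $e$ have equal heights, and $\lceil y_u(e)/(\eps b)\rceil$ if $u$ is the higher endpoint. The total is initially at most $d|U^*|/\eps$, and a new edge adds at most $1/\eps$. A pull decreases it by one, and a push does not increase it.

A change of height can increase the potential of an edge only by making the heights of its endpoints equal. When $v$ is lowered, this affects only its $O(1)$ near edges. When $v$ is raised, it affects only its $O(1)$ entries of at least $\eps b$ units, since the other edges to higher neighbors already have potential $1/\eps$.

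So the number of cleaning operations is at most $c_0(N_j+bT)$, for an integer $c_0$ that depends only on $d$ and $\eps$. This defines $c_0$. Comparing with $5c_0bT$ gives $bT\le N_j/4$.

\emph{Iterating.} From the end of any update, go back to the last $j$-clean update, and let $T$ be the number of updates after it. At its clean moment, $S_j\le N_j+b$. By~\eqref{eq:decay}, the present value of $S_{j+2p}$ is at most $\theta^p(N_j+b)+bT$.

Take a constant $p$ with $\theta^p\le1/8$. Then $N_{j+2p}\le N_j/2$ whenever $N_j\ge b$. Since $N_0\le2bn$, we reach $N_j<b$ for some $j=O(\log n)$. For this $j$ we must have $T=0$, so $N_{j+2p'}\le2b\,\theta^{p'}<1$ for some $p'=O(\log b)$.
\end{proof}

\subsection{Implementation}

\begin{proof}[Proof of Theorem~\ref{thm:guide}]
Let $x_v(e)$ be $(y_v(e)/b-\eps)/(1-2\eps)$, truncated to $[0,1]$. The two shares of an edge sum to $1$. Between updates, Lemma~\ref{lem:tree}(ii), (I1) and Lemma~\ref{lem:height} give
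\[
  \sum_ex_v(e)\le\frac{F(v)}{(1-2\eps)b}\le\frac{d'+\eps}{1-2\eps}<\Delta .
\]
So $x$ is an $\eta$-guide for a constant $\eta>0$.

A push moves the excess to a lower vertex, and a parcel causes at most $\sigma$ raises. Each parcel therefore takes $O(b)$ operations, and each update takes $O(b(g+1))$. It remains to perform an operation in constant time.

A vertex directly inspects the $O(1)$ edges that it owns, and the edge being inserted. When its height changes, it notifies the other endpoints of the edges that it owns. Each vertex $v$ keeps the edges owned by its neighbors in counted lists, indexed by the height of the owner. By (I2) and Lemma~\ref{lem:tree}(ii), an owned entry is never steep, so these heights are at most $h(v)+1$. This suffices to test looseness and to find a pull in constant time. An operation changes the looseness of $O(1)$ vertices. We keep the loose vertices in lists by height, with an $O(\log n)$-bit mask of the nonempty lists.

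To find pushes, label each leaf whose edge is owned by the other endpoint with the height of that endpoint. Each tree node stores its value. It also stores the least label among the leaves below it whose path to the node has all values at least $\sigma$. This pair has $O(\log\log n)$ bits and is determined by the pairs of the two children.

Cut the tree into $O(1)$ layers of subtrees of depth at most $\frac12\log\log n$. The at most $\sqrt{\log n}$ input pairs of a subtree fit into $o(\log n)$ bits. A precomputed table of size $n^{o(1)}$ returns its output pair and an input that attains the least label. Updating a leaf and finding a push now take $O(1)$ table lookups.
\end{proof}

\section{Some Limitations}\label{sec:limits}

The outdegree $\Delta$ cannot be improved. This is known for general graphs~\cite{BF99}, planar graphs~\cite{CHRT22} and outerplanar graphs~\cite{DNS26}. The bridge argument of~\cite{DNS26} also covers the other families in our table, as we now check.

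\begin{proposition}[Outdegree $\Delta-1$]\label{prop:lower}
Suppose that, for infinitely many $m$, there is a connected $m$-vertex graph $J_m$ with at least $dm-O(1)$ edges and diameter $\Omega(m)$. Let $\mathcal C$ be a family, closed under subgraphs, that contains every graph formed by joining two disjoint copies of $J_m$ with one edge. Then outdegree $\lfloor d\rfloor$ is either infeasible in $\mathcal C$ or requires $\Omega(n)$ worst-case recourse.
\end{proposition}

\begin{proof}
If $d$ is not an integer, then $J_m$ has more than $\lfloor d\rfloor m$ edges for large $m$. Otherwise, insert two copies of $J_m$. In any orientation of outdegree $d$, only $O(1)$ vertices have outdegree below $d$. Each copy therefore has a vertex at distance $\Omega(m)$ from all of them. Join these two vertices by an edge.

The tail $z$ of the new edge must lose an outgoing edge inside its copy. In each connected component of the set of flipped edges, the changes of outdegree sum to zero. So the component of $z$ contains a vertex that gains an outgoing edge, and this vertex had outdegree below $d$. The component thus has $\Omega(m)$ edges.
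\end{proof}

For an integer $d$, take $J_m$ to be the $d$th power of a path. It has treewidth $d$, and it is outerplanar for $d=2$ and planar for $d=3$. For $K_{2,t}$-minor-free graphs, take a chain of copies of $K_{t+1}$ in which consecutive copies share one vertex. It has $\frac{t+1}2(m-1)$ edges.

\section{Concluding Remarks and Open Questions}\label{sec:end}

On every proper minor-closed family, outdegree $\alpha+1$ can be maintained in logarithmic time per update against an adaptive adversary. The constants in Layer I are large, and we have not tried to optimize them.

The statement one would most like is outdegree $\alpha+1$ in $O(\log n)$ time on all graphs of constant arboricity. Theorem~\ref{thm:general} falls short of it by a factor of $\log\log n$, which comes from the depth of the discount trees. By Lemma~\ref{lem:walk}, it would suffice to maintain a guide in $O(\log n)$ time, even one with $O(\log n)$ pending edges.

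Both of our algorithms are randomized, although in Theorem~\ref{thm:general} only the final walk uses randomness. Can the optimal outdegree be maintained deterministically in $O(\log n)$ worst-case time?

\end{document}
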